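\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Comment on the coordination number of dense disc packings:\\
isostatic, strictly jammed packings approach close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been argued that a packing fraction of $0.88644$ forces equal discs to have more than $5.5$ contacts each on average. The best possible bound of this type is shown to be $4$, for every density threshold below close packing. For each $N\ge172$ divisible by $4$, a strictly jammed periodic packing of $N$ equal discs is constructed that has (i) exactly $2N+1$ contacts, the minimum possible, and (ii) packing fraction above $(\pi/\sqrt{12})N/(N+4)$.
\end{abstract}

\maketitle

It is argued in~\cite{Bl22} that the random close packing fraction $\phi=0.88644$, derived in~\cite{Za22} from the mean coordination number $z=4$, contradicts its own premise. Two consequences of this density are claimed for all packing protocols: that $z>5.5$, and that over $58\%$ of the triangles of the contact graph have three triangular neighbors. I determine the sharp form of both bounds. For packings denser than any given threshold below $\pi/\sqrt{12}$, they are $z>4$ and $0\%$, even if strict jamming is demanded.

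A periodic packing is \emph{strictly jammed} if every motion of the discs and of the periodic box that creates no overlap, and does not increase the box area, is a rigid motion. With $N$ discs per box this requires at least $2N+1$ contacts, i.e., $z\ge4+2/N$. A packing with exactly this number is \emph{isostatic}.\\

\noindent{\bf Theorem.} \emph{For every $N\ge172$ divisible by $4$, there is a strictly jammed packing with $N$ equal discs and exactly $2N+1$ contacts per box, such that}
\beq
0<\phi-\frac{\pi}{\sqrt{12}}\,\frac{N}{N+4}<10^{-900}.
\label{main}
\eeq
\emph{It has no rattlers, no disc with six contacts, and no triangle with three triangular neighbors.}\\

For $N=176$ this gives $\phi=0.88674\ldots$ with $z=4.011\ldots$. As $N\to\infty$, $\phi$ tends to the largest value that any packing of equal discs can have.

Isostatic strictly jammed packings of equal discs were found numerically in~\cite{AST14}, at $\phi=0.826$, and contrasted there with the usual hyperstatic polycrystals near $0.88$. Isostatic near-crystals are known when the radii are slightly unequal~\cite{TTX15,Ts21}, and isostaticity is a theorem for generic radii and boxes~\cite{CGSY20}. Neither result applies to equal discs. Equal discs can be jammed at $z=4$ in a rhombic lattice if the box shape is frozen~\cite{CD14}, but such a lattice shears into a denser one. Nearly crystalline marginal states are also known between rigid walls~\cite{ZGM20}. The construction below borrows the rhombi and strips of triangles of~\cite{CD14} and the zigzag chains familiar from narrow channels. Its new feature is that these parts hold each other in place, with no walls and a deformable box.\\

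Let the discs have unit diameter, and let $c=x'-x$ be the vector between touching centers. By~\cite[Sec.~4]{CSS14}, strict jamming is equivalent to the following two conditions together.

(a) If a periodic displacement $U$ and a symmetric strain $E$ satisfy $c\cdot[U(x')-U(x)+Ec]=0$ at every contact, then $E=0$ and $U$ is constant.

(b) There are strictly positive periodic contact forces $f$, balanced on every disc, whose stress $\sigma=\sum f\,cc^{T}$, summed over one box, is isotropic.

Apart from translations, (a) has $2N+1$ unknowns, which explains the minimal contact number. With exactly $2N+1$ contacts its matrix is square. By transposition, (a) then says that the only balanced forces, of either sign, with $\sigma=0$ are zero.\\

To construct the packing, write
\beq
N=4(n+l)-4,\quad n=2m+1,\quad \nu\equiv n-2l\in\{1,3,5\},
\label{param}
\eeq
with $m\ge15$. This covers $N=12m$, $12m-4$ and $12m-8$. Let $e(\theta)=(\sin\theta,\cos\theta)$. For an angle $0<\gamma\le10^{-100}$, to be fixed later, put
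\beq
\begin{gathered}
a=(\tfrac12,-\tfrac{\sqrt3}{2}),\qquad b=e(\tfrac\pi6+\gamma),\\
v=2(b-a)\equiv(\xi,\,2\sqrt3-\eta).
\end{gathered}
\eeq
Then $0<\xi\le\sqrt3\gamma$, $\eta\ge\gamma$ and $|(\xi,\eta)|\le2\gamma$. Everything is repeated with the nearly vertical period $v$. There are three parts.

The first is a horizontal \emph{strip} of triangles, with centers
\beq
B_j=\big(j/2,\,(-1)^j\sqrt3/4\big),\qquad 0\le j\le n .
\eeq
The second consists of discs resting on the strip,
\beq
C_j=B_j+\big(\sin u_j,\,(-1)^j\cos u_j\big),\quad 0\le j\le n-1,
\eeq
with $u_0=-\frac\pi6$, $u_1=-\frac\pi6-\gamma$ and $u_{n-1}=\frac\pi6$. The other angles will be chosen so that $C_j$ touches $C_{j+1}+(-1)^jv$. Call this contact \emph{link} $j$. The links form a zigzag \emph{chain} in each channel between successive strips. Writing link $j$ as $(\sin w_j,(-1)^j\cos w_j)$, the requirement is
\beq
e(w_j)+e(u_j)+e(-u_{j+1})=\big(\tfrac12+(-1)^j\xi,\ \tfrac{3\sqrt3}{2}-\eta\big).
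\label{link}
\eeq
For $j=0$ this holds with $w_0=\frac\pi6+\gamma$.

The third part is a rhombic \emph{net} to the left of the strip, with centers
\beq
C_0+ia\ \ (-2l\le i\le2),\qquad C_0+b+ia\ \ (-2l\le i\le0).
\eeq
Its right boundary consists of $C_0$, $B_0$, $B_1$ and $C_1+v$.

The half-turn about $O_1=B_0-la$ maps the net to itself, modulo $v$. The half-turn about $O_2=B_{n-1}+(\frac12,0)$ exchanges $B_n$ with $C_{n-1}$, and maps $B_{n-1}$ to a disc that touches it at $O_2$. The packing is generated from the three parts by these two half-turns and by $v$. Its box is spanned by $v$ and $2(O_2-O_1)=(n+l,-\sqrt3\,l)$, and holds one net, two strips and two chains.\\

Equations (\ref{link}) are solved from both ends towards the middle link $m$. For $2\le j\le m$ put $y_j=\frac\pi6+u_j$ and $\bar y_j=\frac\pi6-u_{n-j}$. By convention, put also $y_1=\gamma$ and $\bar y_1=2\gamma$. For $1\le j<m$, Eq.~(\ref{link}) becomes
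\beq
e(w_j)+e(\tfrac\pi6-y_{j+1})=2e(\tfrac\pi6)-D_j ,
\label{arm}
\eeq
where $D_1=2\sin\frac\gamma2\,e(\frac\pi3-\frac\gamma2)$ and, for $j\ge2$,
\[
D_j=2\sin\tfrac{y_j}{2}\,e(\tfrac\pi3+\tfrac{y_j}{2})-\big((-1)^j\xi,-\eta\big).
\]
Link $n-1-j$ gives the same equation for $\bar y$, except that $D_1$ is doubled. All the estimates below therefore hold at both ends.

With $D_j=r\,e(\frac\pi6+\chi)$, a solution of (\ref{arm}) is
\beq
\begin{gathered}
w_j=\tfrac\pi6+\beta_j-\alpha_j,\qquad y_{j+1}=\beta_j+\alpha_j,\\
\sin^2\beta_j=r\cos\chi-\frac{r^2}{4},\qquad
\tan\alpha_j=\frac{r\sin\chi}{2-r\cos\chi},
\end{gathered}
\eeq
with $\alpha_j,\beta_j$ acute. Use it as long as $y_j\le\frac12$. For $j\ge2$ we have inductively $y_j\ge0.76\sqrt\gamma$, so the last term of $D_j$ is shorter than $10^{-49}y_j$. Hence $0.989\le r/y_j\le1.001$ and $29.9^\circ<\chi<44.4^\circ$, which give
\beq
\begin{gathered}
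0.58\,y_j\le\sin^2\beta_j\le0.87\,y_j,\qquad 0<\alpha_j\le0.45\,y_j,\\
0.76\sqrt{y_j}\le y_{j+1}\le2\sqrt{y_j}.
\end{gathered}
\label{step}
\eeq
In particular, $y_{j+1}>y_j$ and $\frac\pi6<w_j<\frac\pi2$. Define $\mu_j=(y_{j+1}/y_j)\sin2\beta_j$. Since $y_{j+1}\ge\sin\beta_j$,
\beq
0.87\le\mu_j\le4,\qquad \mu_j\ge1.7\ \text{ if }\ y_j\le0.01 .
\label{mu}
\eeq
The last bound uses $\chi<30.3^\circ$, whence $\sin^2\beta_j\ge0.859\,y_j$.

Suppose both sequences reach $j=m$ without exceeding $\frac12$. Five iterations of $y\mapsto0.76\sqrt y$ take $0.01$ above $\frac12$, and $\frac12/0.76^2<0.87$. It follows that
\beq
y_j,\bar y_j\le0.01\ \ (j\le m-5),\quad \gamma\le0.87^{\,2^{m-1}}<10^{-980}.
\label{tiny}
\eeq
Differentiating (\ref{link}) at fixed $\gamma$ gives $dy_{j+1}/dy_j=\sin(w_j-u_j)/\sin2\beta_j$. Thus $|d\ln y_{j+1}/d\ln y_j|\le1/\mu_j$. From $j=2$ onwards both sequences obey the same maps, and $|\ln(\bar y_2/y_2)|<1.4$ by (\ref{step}). The mean value theorem yields
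\beq
|\ln(\bar y_m/y_m)|<\frac{1.4}{1.7^{9}\times0.87^{4}}<0.03 .
\label{close}
\eeq

It remains to give unit length to the middle link, which is, up to reflection,
\[
\big(\tfrac12\pm\xi,\tfrac{3\sqrt3}{2}-\eta\big)-e(y_m-\tfrac\pi6)-e(\bar y_m-\tfrac\pi6).
\]
As $\gamma\to0$ we have $y_m,\bar y_m\to0$, and its length tends to $\sqrt3$. Increase $\gamma$ until $\max(y_m,\bar y_m)$ first equals $\frac12$, as it must by (\ref{tiny}). Both values then lie in $[0.48,0.5]$ by (\ref{close}). Both components of the link are then between $0$ and $0.61$, so its length is below $1$. Fix an intermediate $\gamma$ at which the length is exactly $1$. The horizontal component exceeds $\frac12$, because $y_m,\bar y_m\le\frac12<\frac\pi6-0.02$. The resulting chain satisfies
\beq
\tfrac\pi6<w_j<\tfrac\pi2\ \ (\text{all }j),\quad |u_j|<\tfrac\pi6\ \ (2\le j\le n-2).
\label{angles}
\eeq

There are no overlaps and no unintended contacts. Each link advances horizontally by more than $\frac12$, so non-consecutive discs of a chain are more than $1$ apart. For $2\le j\le n-2$, the bound $|u_j|<\frac\pi6$ keeps $C_j$ clear of every disc of its strip other than $B_j$. It is more than $\frac32$ from the opposite strip and from the chains above and below. In the net, the closest non-touching pairs are at distance $|a+b|=2\cos(\frac\pi3-\frac\gamma2)>1$. Within distance $3$ of either end of a strip, every center lies within $0.02$ of its own site of a unit triangular lattice, so only adjacent sites matter. Each such pair is an intended contact or of a type just treated, with one exception. This is $C_{n-2}$ and its nearest image beyond $O_2$, whose horizontal separation is $2-2\sin u_{n-2}-\xi>1$, since $\bar y_2\ge\sqrt\gamma$.

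Now count, per box. The net has $4l+4$ discs and $8l+4$ contacts. Each strip with its chain adds $2n-5$ discs of its own, and the two share $B_n$ and $C_{n-1}$. The total is $N$. Each also adds $n-2$ links, $n-2$ contacts $B_jC_j$, $n-1$ contacts $B_jB_{j+1}$ and $n-1$ contacts $B_jB_{j+2}$. With the contact at $O_2$, the total is $8(n+l)-7=2N+1$. The box area $A=(n+l)(2\sqrt3-\eta)+\sqrt3\,l\xi$ satisfies
\[
2\sqrt3(n+l)(1-\gamma)\le A\le2\sqrt3(n+l)-\nu\gamma ,
\]
and $\phi=\pi N/(4A)$ gives (\ref{main}).\\

To prove (a) and (b), consider any balanced periodic forces, with compression counted as positive. Denote them by $t_j$ on link $j$, $s_j$ on $B_jC_j$, $d_j$ on $B_jB_{j+1}$, $h_j$ on $B_jB_{j+2}$, and $f_*$ at $O_2$. Abbreviate $t=t_1$ and $\bar t=t_{n-2}$.

Modulo $v$, the net consists of four straight lines of contacts, two along $a$ and two along $b$. Inside the net, the force is constant along each line. These four numbers determine all other forces. Indeed, at each disc of the sequence $C_0,C_1,B_0,B_1,C_2,B_2,\dots,C_{n-2},B_{n-2}$, exactly two forces are new, and they are not parallel. The same holds in the other half of the box, and balance at $B_n$, $C_{n-1}$ and $B_{n-1}$ fixes the last five. The half-turn about $O_1$ maps each of the four lines to itself. Therefore \emph{every} balanced set of forces is symmetric under the half-turns. The first four steps can also be reversed, so all forces vanish if
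\[
M\equiv\max(|t|,|\bar t|,|d_1|,|h_0|,|h_1|)
\]
is zero.

For $2\le j\le n-2$, balance at $C_j$ reads
\beq
\begin{gathered}
t_j\sin(w_j-u_j)=t_{j-1}\sin(w_{j-1}+u_j),\\
s_j\cos u_j=t_j\cos w_j+t_{j-1}\cos w_{j-1}.
\end{gathered}
\label{chain}
\eeq
By (\ref{angles}), $t_1,\dots,t_{n-2}$ and $s_2,\dots,s_{n-2}$ are all positive multiples of $t$. For $1\le j<m$ we have $w_j+u_{j+1}=2\beta_j$ and $\frac\pi6<w_{j+1}-u_{j+1}<\frac{2\pi}3$. So, when $t\ne0$,
\beq
\sin2\beta_j\le t_{j+1}/t_j\le2\sin2\beta_j ,
\label{ratio}
\eeq
and likewise from the other end. The upper bound is below $1$ except possibly in the last four steps, where it is at most $2$. In the first step it is below $6\sqrt\gamma$. Hence
\beq
|t_m|/16\le|t_j|\le100\sqrt\gamma\,M\qquad(2\le j\le n-3),
\label{small}
\eeq
and the left inequality also holds for $j=1$ and $j=n-2$. Multiplying the inequalities (\ref{ratio}), and using (\ref{mu}) with $1.7^{10}\times0.87^4>115$, gives
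\beq
115\le\frac{t_my_m}{\gamma t}\le8^{m-1},\qquad
115\le\frac{t_m\bar y_m}{2\gamma\bar t}\le8^{m-1}.
\label{middle}
\eeq
With (\ref{close}), this shows that $t$ and $2\bar t$ differ by a factor less than $8^m$.

Let $F=(P,F_y)$ be the force transmitted from left to right, per period $v$, across a cut through the packing. By balance, it is the same for all cuts. Let $\omega$ be the right-pointing unit normal to $v$, and $L=A/|v|$. Integrating over straight cuts parallel to $v$ gives $\sigma\omega=LF$. \emph{Assume from now on that $\sigma$ is isotropic}, possibly zero. Then $F\cdot v=0$, so
\beq
F_y=-\frac{\xi P}{2\sqrt3-\eta},\qquad |F_y|\le0.51\gamma|P|.
\label{Fy}
\eeq
A cut through link $j$, and horizontal balance at $B_j$, give
\begin{align}
\tfrac{\sqrt3}{2}d_j&=t_j\cos w_j-(-1)^jF_y, \label{diag}\\
h_j-h_{j-2}&=\tfrac12(d_{j-1}-d_j)-s_j\sin u_j, \label{hor}
\end{align}
for $1\le j\le n-2$ and $2\le j\le n-2$, respectively. The cut through $O_2$ that leaves $C_{n-1}$ on the left and $B_n$ on the right gives
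\beq
F=(2h_{n-2}+f_*)(1,0)+2d_{n-1}a .
\label{centre}
\eeq

Below, $\approx$ denotes equality up to $Kn^2\sqrt\gamma\,M$. Here $K<10^{10}$ is a numerical constant, which comes from adding the forces (\ref{small}) and the direction errors of order $\sqrt\gamma$ at the ends of the chain. Its value is immaterial, because (\ref{tiny}) implies $n^28^m\sqrt\gamma<10^{-400}$.

Equations (\ref{chain}), (\ref{small}) and (\ref{diag}) give $d_1\approx s_2\approx t$ and $d_{n-2}\approx s_{n-2}\approx\bar t$. The intermediate $d_j$ and $s_j$ are of order $\sqrt\gamma\,M$. Summing (\ref{hor}),
\beq
\begin{aligned}
h_j&\approx h_0+t &&(j=2,4,\dots,n-3),\\
h_j&\approx h_1 &&(j=1,3,\dots,n-4),
\end{aligned}
\label{rows}
\eeq
and $h_{n-2}\approx h_1-\bar t$. By (\ref{Fy}) and (\ref{centre}), $d_{n-1}\approx0$. Balance at $B_n$, which is pushed by the image of link $n-2$, then gives $h_{n-2}\approx s_{n-1}\approx\bar t$. The cut through link $1$ gives $P\approx t+h_0+h_1$. Therefore
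\beq
h_1\approx2\bar t,\qquad h_0\approx P-t-2\bar t,\qquad f_*\approx P-2\bar t .
\label{ends}
\eeq
Balance at $B_1,B_0,C_1,C_0$ gives $d_0\approx h_1$, $s_0\approx h_0+h_1$ and $t_0\approx s_1\approx t+h_1$. It also gives the four line forces of the net as $\approx t$, $h_0$, $h_0+h_1$ and $t+h_1$.

By (\ref{rows}) and (\ref{ends}), the forces on the horizontal contacts of one box add up to
\[
H=2\sum_{j=0}^{n-2}h_j+f_*\approx nP-2(t+2\bar t).
\]
Every other contact either is inclined at $\pm60^\circ$, to within order $\sqrt\gamma$, or carries a force of order $\sqrt\gamma\,M$. Thus $\omega\cdot\sigma\omega\approx H+\frac14({\rm tr}\,\sigma-H)$. Isotropy requires ${\rm tr}\,\sigma=2\,\omega\cdot\sigma\omega\approx2(n+l)P$. So $3H\approx2(n+l)P$, and by (\ref{param})
\beq
t+2\bar t\approx\nu P/6,\qquad h_0\approx(1-\nu/6)P .
\label{key}
\eeq

If $\sigma=0$, then $P=0$. Since $t$ and $\bar t$ have the same sign, (\ref{key}) and (\ref{ends}) give $M\approx0$, which forces $M=0$. This proves (a).

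The square system is therefore invertible, so there are balanced forces with non-zero isotropic $\sigma$. Normalize them by $P=1$. Then (\ref{key}) and (\ref{ends}) give $M\le2$. Since $1\le\nu\le5$, we have $h_0,f_*>1/7$ and $\max(t,2\bar t)>1/13$. Consequently $\min(t,2\bar t)>8^{-m}/13$, which far exceeds the error in $\approx$. By (\ref{chain}) and the values found above, all forces are thus positive, except possibly $d_1,\dots,d_{n-1}$.

For these the exact equations are needed. By (\ref{Fy}) and (\ref{centre}), $d_{n-1}=-F_y/\sqrt3>0$. By (\ref{middle}), $t_m>230\gamma/13$, so (\ref{small}) gives $t_j>\gamma$ for $1\le j\le n-2$. Also, $\cos w_j\ge\frac{3\sqrt3}2-\eta-2>0.59$ by (\ref{link}). Hence (\ref{diag}) gives $\frac{\sqrt3}2d_j>0.59\gamma-0.51\gamma>0$. This proves (b), so the packing is strictly jammed and has no rattlers.\\

Consider next the crystallinity of the contact graph. From the list of contacts, no disc has more than five. The only triangles are those of the strips and the two that share the contact at $O_2$. Each strip triangle has an edge $B_jB_{j+2}$ that belongs to no other triangle. The same is true of the edge $B_{n-1}C_{n-1}$ and its image. This completes the proof of the theorem.\\

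The disagreement with~\cite{Bl22} originates in its mean cell areas. The expression used there for $\phi$, in terms of the fractions $Q_k$ and mean areas $\bar S_k$ of the $k$-sided cells~\cite{Bl21}, is exact. However, $\bar S_4=3/\pi$ is an average over uniformly distributed angles, and geometry does not impose it. The present packings have $2n$ triangles, $4l$ rhombi, $2n-4$ pentagons and one hexagon per box, so $Q_3,Q_4,Q_5\to\frac13$. Their rhombi, and most of their pentagons, are barely larger than two and three triangles, respectively. Such cells reduce $z$ at almost no cost in area.

This does not support the value of $\phi_{RCP}$ in~\cite{Za22}. The packings are periodic, most of their discs sit locally very near a triangular lattice, and many of their gaps are far too small to measure. They show that an objection to that value must use a geometric measure of order, since exact contacts cannot supply one.\\

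In summary, the densities of isostatic, strictly jammed packings of equal discs have supremum $\pi/\sqrt{12}$. No density threshold below close packing forces a single contact beyond the minimum that stability requires, and isostaticity does not select a density. I have not determined whether the factor $N/(N+4)$ is optimal for a given $N$.\\

{\bf Addendum:}\\

The box used above is only four rows high, but the jamming does not rely on this. Let $\Lambda$ be the period lattice of one of the packings. \emph{There is an integer $Q$ such that the packing is strictly jammed with respect to every sublattice of $\Lambda$ whose index is coprime to $Q$.} This provides boxes that are arbitrarily large in all directions, with the same $\phi$ and $z$. The argument uses the Fourier decomposition of~\cite{CSS14}; torsion points were applied to periodic rigidity in~\cite{MT14}.

The forces in (b) serve for any sublattice, so suppose that (a) fails for one. Averaging the motion over translations by $\Lambda$ shows that $E=0$. Some Fourier component of $U$ then belongs to a non-trivial character $\zeta$ of $\Lambda$, whose order divides the index. Thus $\zeta$ lies in the algebraic set $Z\subset(\mathbb C^*)^2$ of characters that admit a non-zero length-preserving mode.

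By Laurent's theorem~\cite{La84}, the points of finite order in $Z$ lie in finitely many cosets $\zeta_iT_i\subset Z$, where $\zeta_i$ has finite order and $T_i$ is a subtorus, possibly trivial. Let $Q$ be the product of the orders of the $\zeta_i$. If the index is coprime to $Q$, the coset containing $\zeta$ must be $T_i$ itself, and $T_i$ has positive dimension.

There is then a real vector $q\neq0$ and, for every real $\tau$, a mode $\exp(i\tau q\cdot x)\,U_\tau(x)$, with $U_\tau$ normalized and $\Lambda$-periodic. By (a), $U_\tau=p_\tau+\tau W_\tau$, where $p_\tau$ is constant and $W_\tau$ stays bounded as $\tau\to0$. A subsequence converges to a pair $p\ne0$, $W$ with
\[
c\cdot[W(x')-W(x)]+i(c\cdot p)(c\cdot q)=0
\]
at every contact. The symmetric part of $pq^T$ is non-zero, so the real or the imaginary part of this equation contradicts (a) for $\Lambda$.

\end{document}
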